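\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\ot}{\otimes}
\newcommand{\otc}{\otimes\cdots\otimes}
\newcommand{\s}{\sigma}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{Image}

\title{On the third secant variety and algebras of dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the Buczy\'nski--Landsberg classification of tensors of border rank three, for any number of factors. A lemma on products of submodules of $\CC[[t]]^3$ shows that every such tensor factors through the multiplication of a three dimensional commutative algebra. The four such algebras give the four normal forms, and the dimensions $0,1,2,4$ of their automorphism groups are the codimensions of the four types.
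\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\CC$, and all algebras are commutative, associative and unital.

A limit of tensors of rank three may have larger rank. Buczy\'nski and Landsberg \cite{BL} determined all such limits and found that they fall into four types. Their proof sorts the limits of trisecant planes into cases, according to how the three points collide or become collinear. In this article we prove their theorem by an argument that treats all limits at once.

\subsection{Definitions and notation}

Fix $n\ge 3$ and vector spaces $A_1,\dots,A_n$ of finite dimensions at least two. Put $V=A_1\otc A_n$ and
\[
X=Seg(\PP A_1\times\cdots\times\PP A_n)\subset\PP V.
\]
A hat indicates an affine cone, including the origin, and $\hat T_{[x]}X\subset V$ is the affine tangent space at $[x]$. The \emph{secant variety} $\s_r(X)$ is the union of the limits $\lim_{t\to0}\langle x_1(t),\dots,x_r(t)\rangle$ over germs of holomorphic curves $x_j(t)$ in $X$. Equivalently, $\hat\s_r(X)$ is the Zariski closure of the set of sums of $r$ elements of $\hat X$; see \cite{L} for background.

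We view $v\in V$ as a multilinear form on $\prod_i A_i^*$ or, after singling out an index $k$, as a multilinear map $\prod_{i\ne k}A_i^*\to A_k$. Its \emph{$i$-th flattening} is the linear map $A_i^*\to\bigotimes_{j\ne i}A_j$. Elements of $\hat\s_r(X)$ have flattenings of rank at most $r$.

For an algebra $R$, let $S_k(R)\subset V$ be the set of multilinear maps
\begin{equation}\label{eq:S}
(\alpha_i)_{i\ne k}\longmapsto \psi\Bigl(\prod_{i\ne k}\phi_i(\alpha_i)\Bigr),
\end{equation}
where $\phi_i\colon A_i^*\to R$ and $\psi\colon R\to A_k$ are arbitrary linear maps.

\subsection{Results on normal forms}

The following is the main theorem of \cite{BL}.

\begin{theorem}[{\cite[Thm.~1.2]{BL}}]\label{thm:main}
If $[v]\in\s_3(X)\setminus\s_2(X)$, then $v$ is of at least one of these types:
\begin{itemize}
\item[(i)] $v=x+y+z$, where $[x],[y],[z]\in X$;
\item[(ii)] $v=x'+y$, where $[x],[y]\in X$ and $x'\in\hat T_{[x]}X$;
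\item[(iii)] $v=x'(0)+x''(0)$ for a curve $[x(s)]$ in $X$;
\item[(iv)] $v=x'+y'$, where $x'\in\hat T_{[x]}X$, $y'\in\hat T_{[y]}X$, and $[x]\ne[y]$ span a line contained in $X$.
\end{itemize}
Type {\rm(i)} includes a dense Zariski open subset of $\s_3(X)\setminus\s_2(X)$. If all $\dim A_i\ge3$, then in addition:
\begin{itemize}
\item[(a)] the loci of types {\rm(ii)}, {\rm(iii)}, {\rm(iv)} have codimensions $1$, $2$, $4$ in $\s_3(X)$, and each lies in the closure of the locus of the preceding type;
\item[(b)] the locus of type {\rm(iv)} has exactly $n$ irreducible components;
\item[(c)] a general point of any one type belongs to no other type.
\end{itemize}
\end{theorem}

We deduce it from a description of $\s_3(X)$ that makes no mention of types.

\begin{theorem}\label{thm:alg}
The cone $\hat\s_3(X)$ is the union of the sets $S_k(R)$, taken over $1\le k\le n$ and over the algebras $R$ of dimension three.
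\end{theorem}

Besides linear algebra, the proofs use only textbook facts: submodules of $\CC[[t]]^3$ are free of rank at most three, a finite dimensional algebra is a product of local ones, images of morphisms are constructible, orbits are open in their closures, and dimensions can be counted through fibers.

\begin{remark}
In \cite{BL} the normal forms come from an analysis of fundamental forms, their prolongation property, and families of lines. That analysis applies to all generalized cominuscule varieties, whereas our argument is specific to Segre products. The codimensions are then found there one type at a time, either from four stabilizer Lie algebras or from the geometry of each locus.
\end{remark}

\begin{remark}
The link between border rank and multiplication in algebras is well established; see Bl\"aser and Lysikov \cite{BlL} and Jelisiejew, Landsberg and Pal \cite{JLP}. The work closest to ours is that of Jagie{\l}{\l}a and Jelisiejew \cite{JJ}. Developing an observation of Buczy\'nski, they write any point of $\hat\s_r(X)$ as a restriction of a concise tensor of minimal border rank (see also \cite{CGZ}). Using Hilbert and Quot schemes, they show that the resulting variety over $\s_3(X)$ is smooth. Sheshadri \cite[\S5.2]{Sh} parametrizes the limiting planes by the Hilbert scheme of three points blown up along the collinear triples.

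Theorem~\ref{thm:alg} is a reformulation of the normal forms of \cite{BL}, and our contribution is its direct proof. The algebra is read off from the three given curves. There is no reduction to concise tensors, no structure theory of such tensors, and no Hilbert or Quot scheme.
\end{remark}

\subsection{Overview}

Section~\ref{sec:limits} contains the key lemma and the proof of Theorem~\ref{thm:alg}. In \S\ref{sec:types} we match the four algebras with the four types and obtain all the dimensions from one formula, which proves Theorem~\ref{thm:main}.

\section{Limits of three points: proof of Theorem~\ref{thm:alg}}\label{sec:limits}

\subsection{A product of modules is preserved by all its factors but one}

Let $\cO=\CC[[t]]$. We regard $\cO^3$ as an $\cO$-algebra under coordinatewise multiplication, with unit $\mathbf 1=(1,1,1)$, and write its elements as $g=(g_1,g_2,g_3)$. The product of submodules is the $\cO$-span of the products of their elements.

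\begin{lemma}\label{lem:key}
Let $L_1,\dots,L_n\subset\cO^3$ be $\cO$-submodules containing $\mathbf 1$, and let $M=L_1\cdots L_n$. There is an index $k$ such that $L_iM\subset M$ for all $i\ne k$.
\end{lemma}

\begin{proof}
Note that $M$ contains each $L_i$, and contains $L_iL_j$ for $i\ne j$. Among the elements of $L_1\cup\dots\cup L_n$, choose $w$ for which $w_1-w_2$ has the least order of vanishing (possibly infinite). Say $w\in L_k$. The subalgebra
\[
\{g\in\cO^3\mid g_1-g_2\in(w_1-w_2)\cO\}
\]
contains every $L_i$, hence contains $M$. Given $g\in M$, we may therefore write $g_1-g_2=b(w_1-w_2)$ with $b\in\cO$. Setting $a=g_1-bw_1$, we get
\[
g=a\mathbf 1+bw+h,\qquad h=(0,0,h_3),
\]
and $h\in M$ because $g,\mathbf 1,w\in M$. If $f\in L_i$ with $i\ne k$, then
\[
fg=af+b\,fw+f_3h.
\]
This lies in $M$, since $f\in L_i$, $fw\in L_iL_k$ and $h$ all do.
\end{proof}

\begin{remark}
Attaching to a lattice a ring of multipliers is a classical idea. See \cite{DTZ} for powers of lattices in number fields, and \cite{G} for lattices in three dimensional algebras. We use no results from these papers.
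\end{remark}

\subsection{The algebra of a limit}\label{sec:algebra}

Let $[v]\in\s_3(X)$ lie in the limit of the spans of three curves $[a_{1j}(t)\otc a_{nj}(t)]$, $j=1,2,3$, where $a_{ij}(0)\ne0$. Choose a holomorphic curve $v(t)$ in these spans with $v(0)=v$. By Cramer's rule,
\[
v(t)=\sum_{j=1}^3c_j(t)\,a_{1j}(t)\otc a_{nj}(t)
\]
with $c_j\in\CC((t))$. For each $i$, pick $\eta_i\in A_i^*$ vanishing on none of the three vectors $a_{ij}(0)$. Dividing $a_{ij}(t)$ by the unit $\eta_i(a_{ij}(t))$ and adjusting $c_j$, we may assume $\eta_i(a_{ij}(t))=1$. Define
\begin{align*}
f_i&\colon A_i^*\to\cO^3, & f_i(\alpha)&=\bigl(\alpha(a_{i1}(t)),\alpha(a_{i2}(t)),\alpha(a_{i3}(t))\bigr),\\
\lambda&\colon\cO^3\to\CC((t)), & \lambda(g)&=c_1g_1+c_2g_2+c_3g_3.
\end{align*}
Then
\begin{equation}\label{eq:family}
v(t)(\alpha_1,\dots,\alpha_n)=\lambda\bigl(f_1(\alpha_1)\cdots f_n(\alpha_n)\bigr).
\end{equation}

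Let $L_i$ be the $\cO$-span of $f_i(A_i^*)$. It contains $f_i(\eta_i)=\mathbf 1$. Put $M=L_1\cdots L_n$. Since $v(t)$ has no pole, \eqref{eq:family} gives $\lambda(M)\subset\cO$. Take $k$ as in Lemma~\ref{lem:key}, and let $B\subset\cO^3$ be the $\cO$-subalgebra generated by the $L_i$ with $i\ne k$. The lemma gives $BM\subset M$, and so
\begin{equation}\label{eq:nopole}
\lambda(L_kB)\subset\lambda(M)\subset\cO.
\end{equation}

The $\cO$-module $B$ is free of rank at most three, so $R=B/tB$ is an algebra of dimension at most three. For $i\ne k$, let $\phi_i(\alpha)\in R$ be the class of $f_i(\alpha)$. Define $\psi\colon R\to A_k$ by
\[
\alpha\bigl(\psi(b+tB)\bigr)=\lambda\bigl(f_k(\alpha)\,b\bigr)\big|_{t=0}
\qquad(\alpha\in A_k^*,\ b\in B).
\]
By \eqref{eq:nopole}, the right side makes sense and vanishes for $b\in tB$. Setting $t=0$ in \eqref{eq:family} now expresses $v$ in the form \eqref{eq:S}, that is, $v\in S_k(R)$.

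If $d=\dim R<3$, replace $R$ by $R\times\CC^{3-d}$, extending the $\phi_i$ and $\psi$ by zero. This proves one inclusion of Theorem~\ref{thm:alg}.

\subsection{The four algebras and their degenerations}\label{sec:four}

A local algebra of dimension $d\le3$ with maximal ideal $\mathfrak m$ is $\CC[s]/(s^d)$ if $\dim\mathfrak m/\mathfrak m^2\le1$. Otherwise $d=3$ and $\mathfrak m^2=0$. Taking products, we find four algebras of dimension three:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|l|c|}
\hline
\text{algebra}&\text{automorphisms}&\dim\Aut\\
\hline
R_1=\CC\times\CC\times\CC&\text{permutations of the factors}&0\\
R_2=\CC[s]/(s^2)\times\CC&s\mapsto as,\ a\ne0&1\\
R_3=\CC[s]/(s^3)&s\mapsto as+bs^2,\ a\ne0&2\\
R_4=\CC[s,u]/(s,u)^2&GL(\langle s,u\rangle)&4\\
\hline
\end{array}
\]

Each of the first three has a linear form $\tau$ for which the pairing $(p,q)\mapsto\tau(pq)$ is nondegenerate. These forms are, respectively,
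\[
\tau(a,b,c)=a+b+c,\qquad \tau(p(s),c)=p'(0)+c,\qquad \tau(p(s))=p''(0).
\]
Thus for $j\le3$ the linear maps $\psi\colon R_j\to A_k$ are exactly the maps $r\mapsto\tau(a_kr)$ with $a_k\in A_k\ot R_j$. Identifying each $\phi_i$ with an element $a_i\in A_i\ot R_j$, we obtain
\begin{equation}\label{eq:sym}
S_k(R_j)=\{\tau(a_1\otc a_n)\mid a_i\in A_i\ot R_j\}\qquad(j\le3),
\end{equation}
where the product is formed in $V\ot R_j$ and $\tau$ acts on the last factor. This set does not depend on $k$, and we call it $S(R_j)$. In particular $S(R_1)$ is the set of sums of three elements of $\hat X$, so its closure is $\hat\s_3(X)$.

Now consider the three families of algebras
\[
\frac{\CC[s]}{(s(s-\epsilon)(s-1))},\qquad
\frac{\CC[s]}{(s^2(s-\epsilon))},\qquad
\frac{\CC[s,u]}{(s^2-\epsilon u,\,su,\,u^2)}.
\]
The $j$-th one is isomorphic to $R_j$ for small $\epsilon\ne0$ and to $R_{j+1}$ for $\epsilon=0$. In the basis $1,s,s^2$ (or $1,s,u$ for the last family) the structure constants are polynomials in $\epsilon$. Keeping the matrices of the $\phi_i$ and $\psi$ fixed in \eqref{eq:S} and letting $\epsilon\to0$ gives
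\begin{equation}\label{eq:chain}
S_k(R_{j+1})\subset\overline{S_k(R_j)}\qquad(j=1,2,3).
\end{equation}
Hence every $S_k(R_j)$ lies in $\hat\s_3(X)$, which completes the proof of Theorem~\ref{thm:alg}.\qed

\section{The four types: proof of Theorem~\ref{thm:main}}\label{sec:types}

\subsection{Normal forms}

\begin{proposition}\label{prop:types}
Let $v\in V\setminus\hat\s_2(X)$. Then $v$ is of type {\rm(i)}, {\rm(ii)}, {\rm(iii)}, {\rm(iv)} if and only if it lies in $S(R_1)$, $S(R_2)$, $S(R_3)$, $\bigcup_kS_k(R_4)$, respectively.
\end{proposition}

\begin{proof}
Call $x(s)=a_1(s)\otc a_n(s)$ a \emph{product curve} if each $a_i(s)$ is a holomorphic germ in $A_i$. Those with $x(0)\ne0$ are exactly the germs of curves in $\hat X\setminus\{0\}$. If $x(0)=0$, then $x(s)=s\tilde x(s)$ for another product curve $\tilde x$. In either case $x'(0)=\lim_{s\to0}(x(s)-x(0))/s$ lies in $\hat\s_2(X)$. We read the first three cases from \eqref{eq:sym}.

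(i) The set $S(R_1)$ consists of the sums of three elements of $\hat X$. If a summand is zero, the sum is in $\hat\s_2(X)$.

(ii) The set $S(R_2)$ consists of the tensors $x'(0)+y$, with $x$ a product curve and $y\in\hat X$. Such a tensor is in $\hat\s_2(X)$ if $y=0$. The same holds if $x(0)=0$, as then $x'(0)=\tilde x(0)\in\hat X$.

(iii) The set $S(R_3)$ consists of the tensors $x''(0)$, with $x$ a product curve. If $x(0)=0$, then $x''(0)=2\tilde x'(0)\in\hat\s_2(X)$. The invertible change of parameter $s\mapsto s+s^2/2$ turns $x''(0)$ into $x'(0)+x''(0)$. So these two expressions sweep out the same set as $x$ ranges over the curves in $\hat X\setminus\{0\}$.

(iv) A line in $X$ moves in just one factor, because a sum of two rank one tensors that are nonproportional in two factors has a flattening of rank two. We show that the lines moving in the $k$-th factor correspond to $S_k(R_4)$. By symmetry take $k=1$, and let $Y=Seg(\PP A_2\times\cdots\times\PP A_n)$.

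Write $\phi_i=a_i+sb_i+uc_i$ for $i\ge2$, and let $\psi$ send $1,s,u$ to $a_1,b_1,c_1$, where $a_i,b_i,c_i\in A_i$. Then \eqref{eq:S} is the tensor
\begin{equation}\label{eq:iv}
a_1\ot z+b_1\ot z_b+c_1\ot z_c,
\end{equation}
where
\[
z=a_2\otc a_n,\qquad z_b=\sum_{i=2}^na_2\otc a_{i-1}\ot b_i\ot a_{i+1}\otc a_n,
\]
and $z_c$ is defined in the same way. If $z=0$, then $z_b$ and $z_c$ have rank at most one. If $b_1=\beta e$ and $c_1=\gamma e$ for some $e\in A_1$, then \eqref{eq:iv} equals $a_1\ot z+e\ot z_{\beta b+\gamma c}$, which is the derivative at $0$ of a product curve. In both cases \eqref{eq:iv} lies in $\hat\s_2(X)$.

In the remaining case $x=b_1\ot z$ and $y=c_1\ot z$ give an arbitrary pair of distinct points on a line moving in the first factor. For fixed $x$ and $y$, the vector $a_1\in A_1$ is arbitrary, and $z_b,z_c$ range independently over $\hat T_{[z]}Y$. Hence \eqref{eq:iv} ranges over
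\[
A_1\ot z+b_1\ot\hat T_{[z]}Y+c_1\ot\hat T_{[z]}Y=\hat T_{[x]}X+\hat T_{[y]}X.\qedhere
\]
\end{proof}

Theorem~\ref{thm:alg} and Proposition~\ref{prop:types} give the normal forms of Theorem~\ref{thm:main}. The cone $S(R_1)$ is constructible and dense in $\hat\s_3(X)$, so type (i) includes a dense open subset of $\s_3(X)\setminus\s_2(X)$.

\subsection{Dimensions}

From now on assume all $\dim A_i\ge3$. Call a tensor \emph{full} if all its flattenings have rank three. Full tensors lie outside $\hat\s_2(X)$. The fiber computation below is the classical argument that isotopic unital associative algebras are isomorphic \cite{A}.

\begin{proposition}\label{prop:dim}
Let $R$ be an algebra of dimension three. The full tensors in $S_k(R)$ form a single orbit $\Omega_k(R)$ of $G=GL(A_1)\times\cdots\times GL(A_n)$. This orbit is dense in $S_k(R)$, and
\[
\dim\Omega_k(R)=3\sum_{i=1}^n\dim A_i-3(n-1)-\dim\Aut(R).
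\]
\end{proposition}

\begin{proof}
Take $k=1$. The tuples $(\psi,\phi_2,\dots,\phi_n)$ form a vector space of dimension $3\sum\dim A_i$. Let $U$ be the dense open subset where $\psi$ is injective and all $\phi_i$ are surjective. It is a single $G$-orbit.

The flattenings of the tensor $v$ in \eqref{eq:S} factor through $\psi^*$ and the $\phi_i$, so $v$ can be full only if its tuple is in $U$. Conversely, suppose the tuple is in $U$ and fix $i\ge2$. Choosing the other arguments with $\phi_j(\alpha_j)=1$ reduces \eqref{eq:S} to $\psi(\phi_i(\alpha_i))$. Hence the $i$-th flattening of $v$ has kernel exactly $\ker\phi_i$, and the values of $v$ fill $\im\psi$. So $v$ is full. The full tensors in $S_1(R)$ are thus the image of $U$, which is a dense orbit.

We have also seen that a full $v$ determines $\im\psi$ and each $\ker\phi_i$. Given one tuple over $v$, the whole fiber therefore consists of the tuples $(\psi g^{-1},g_2\phi_2,\dots,g_n\phi_n)$, where $g,g_2,\dots,g_n\in GL(R)$ satisfy
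\begin{equation}\label{eq:iso}
g(r_2\cdots r_n)=g_2(r_2)\cdots g_n(r_n)\qquad\text{for all }r_i\in R.
\end{equation}
Put $e_i=g_i(1)$ and $e=e_2\cdots e_n$. Setting all arguments but the $i$-th equal to $1$ gives $g(r)=g_i(r)\prod_{j\ne1,i}e_j$. As $g$ takes the value $1$, the $e_j$ in this product are units. Since $n\ge3$, varying $i$ shows that all of $e_2,\dots,e_n$ are units. Thus $\theta:=e^{-1}g$ equals $e_i^{-1}g_i$ for every $i$. It fixes $1$, and is multiplicative by \eqref{eq:iso}, so $\theta\in\Aut(R)$.

Conversely, any units $e_2,\dots,e_n$ and any $\theta\in\Aut(R)$ give a solution $g=e\theta$, $g_i=e_i\theta$. So each fiber of $U\to\Omega_1(R)$ is isomorphic to $(R^\times)^{n-1}\times\Aut(R)$. As $\dim R^\times=3$, the formula follows.
\end{proof}

By Propositions~\ref{prop:types} and~\ref{prop:dim}, the tensors of type (i), (ii), (iii), (iv) contain $\Omega_1(R_1)$, $\Omega_1(R_2)$, $\Omega_1(R_3)$, $\bigcup_k\Omega_k(R_4)$, respectively, as dense subsets. Since $\Omega_1(R_1)$ is dense in $\hat\s_3(X)$ and $\Aut(R_1)$ is finite, the codimension of $\Omega_k(R_j)$ in $\hat\s_3(X)$ is $\dim\Aut(R_j)$. The table in \S\ref{sec:four} and the inclusions \eqref{eq:chain} now prove (a).

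\subsection{Components and general points}

We claim that the $n$ orbits $\Omega_k(R_4)$ are distinct. By symmetry it is enough to compare $\Omega_1(R_4)$ with $\Omega_2(R_4)$, which we do by contracting with $\alpha\in A_1^*$. For $v\in\Omega_1(R_4)$, every contraction lies in $\hat T_{[z]}Y\subset\hat\s_2(Y)$ by \eqref{eq:iv}, so its flattenings have rank at most two. For $v\in\Omega_2(R_4)$, choose $\alpha$ with $\phi_1(\alpha)=1$. The contraction is
\[
(\alpha_3,\dots,\alpha_n)\longmapsto\psi\bigl(\phi_3(\alpha_3)\cdots\phi_n(\alpha_n)\bigr).
\]
Its values fill $\im\psi\subset A_2$, so it has a flattening of rank three. This proves the claim.

An orbit is open in its closure, so the closures of the $\Omega_k(R_4)$ are distinct as well. They are irreducible and of equal dimension, hence are the irreducible components of their union. This proves (b).

Finally, a general point of any component of any type is full. If a full tensor had two types, it would lie in both $\Omega_k(R_j)$ and $\Omega_{k'}(R_{j'})$ for some $k,k'$ and some $j\ne j'$. These orbits have different dimensions, so they are disjoint. This proves (c), and with it Theorem~\ref{thm:main}.\qed

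\end{document}
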